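# A short proof of the geometric classification of unital graph C\*-algebras of real rank zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers, Restorff, Ruiz and Sørensen proved that, for unital graph C\*-algebras of real rank zero, stable isomorphism is detected by ordered reduced filtered K-theory and is generated by five graph moves. We give a short proof of the full theorem. The main device is a bordering construction that turns any block triangular integer matrix into a graph, unique up to moves, so that all positivity problems disappear. The proof does not use Boyle's positive factorization theorem, the Boyle–Huang lifting theorem, or Kirchberg's embedding theorem.

## 1. Introduction

### The theorem

Graphs are directed, with finitely many vertices and countably many edges. A vertex is *regular* if it emits a finite nonzero number of edges, and *singular* otherwise. A *loop* is an edge from a vertex to itself. A *return path* at $v$ is a path of positive length from $v$ to $v$ that does not visit $v$ in between. *Condition (K)* says that no vertex has exactly one return path. Equivalently, no strongly connected component is a single cycle.

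The algebra $C^*(E)$ is universal for orthogonal projections $p_v$ and partial isometries $s_e$ with orthogonal ranges, subject to
$$s_e^*s_e=p_{r(e)},\qquad s_es_e^*\le p_{s(e)},\qquad p_v=\sum_{s(e)=v}s_es_e^*\quad(v\text{ regular}).$$

To *collapse* a regular vertex $w$ without loops is to delete $w$ and its edges, and to add an edge $[ef]$ from $s(e)$ to $r(f)$ for each path $ef$ with $r(e)=w$. The five moves are as follows.

- **(S)** Delete a regular source and the edges it emits.
- **(O)** Partition the edges leaving a vertex $w$ into finitely many nonempty sets, at most one of them infinite. Replace $w$ by one vertex for each set. Each edge entering $w$ is replaced by one copy entering each new vertex, and each new vertex emits (the copies of) the edges in its set.
- **(I)** The same with all arrows reversed, for a regular vertex $w$ and any finite partition of its incoming edges into nonempty sets.
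- **(R)** Collapse a loopless vertex that emits exactly one edge and receives edges from exactly one vertex.
- **(C)** *Cuntz splice.* At a regular vertex $v$ with at least two return paths, add vertices $u_1,u_2$ with one loop each, and edges $v\rightleftarrows u_1\rightleftarrows u_2$. The result is denoted $E_{v,-}$.

Write $\sim$ for the equivalence relation generated by isomorphism and the first four moves. Write $\approx$ when (C) is also allowed.

Let $A$ have finitely many ideals. Order $X=\operatorname{Prim}A$ so that the open sets are the down-sets, and write $K_*(Y)$ for the K-theory of the subquotient over $Y\subseteq X$. The *ordered reduced filtered K-theory* $\mathrm{FK}^+_{\mathcal R}(A)$ consists of $X$, the groups and natural maps
$$K_1(x)\xrightarrow{\ \partial\ }K_0({<}x)\to K_0({\le}x)\to K_0(x),\qquad K_0({\le}y)\to K_0({<}x)\quad(y<x), \tag{1}$$
and the order on the $K_0$-groups. In [E15] the last map is listed only for immediate predecessors $y$. The other cases are composites, so the notion of isomorphism is the same.

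**Theorem** ([E15, Theorem 3.1]). *For graphs $E_1,E_2$ with finitely many vertices satisfying Condition (K), the following are equivalent:*

1. $E_1\approx E_2$;
2. $C^*(E_1)\otimes\mathbb K\cong C^*(E_2)\otimes\mathbb K$;
3. $\mathrm{FK}^+_{\mathcal R}(C^*(E_1))\cong \mathrm{FK}^+_{\mathcal R}(C^*(E_2))$.

### Previous work

Rørdam [Rø] classified simple Cuntz–Krieger algebras, using work of Franks [Fr] and Cuntz [Cu2]. Restorff [Re] classified Cuntz–Krieger algebras of real rank zero, and Sørensen [Sø] treated simple unital graph algebras. The theorem above is due to Eilers, Restorff, Ruiz and Sørensen [E15]. They published the invariance of the Cuntz splice in [E17], and a stronger classification, without Condition (K), in [E21].

To my knowledge these contain the only proofs of the theorem. They rest on the lifting theorem of Boyle and Huang [BH] and on Boyle's positive factorization method [Bo1], both extended to rectangular matrices.

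### What is new

The proof is new. Each of the three hard parts of [E15] is replaced by a short direct argument.

| Task | In [E15] | Here |
|---|---|---|
| Realize a matrix equivalence by moves | Standard forms, determinant corrections, positive factorization (§§7, 9, 10) | One bordered matrix (Proposition 6) |
| Lift a K-theory isomorphism to matrices | The Boyle–Huang theorem and its rectangular extension (§8) | One stabilization and the five lemma (Proposition 7) |
| Invariance of (C) | The double splice, classification of extensions, stable weak cancellation, Kirchberg's embedding theorem (§5) | A direct isomorphism onto a full corner (Proposition 4) |

The first two simplifications are possible because the theorem lets us enlarge matrices freely. I do not reprove the fixed-size theorems of [BH] and [Bo1], nor the additional results of [E21].

Several ideas are borrowed.

- Lemma 1 and its proof go back to [Fr, Sø, E17], and Lemma 5 is a weak form of the canonical form in [E15]. Both are proved below.
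- Localizing the splice, and using it to correct signs, are ideas of Cuntz [Cu2]; see also [Rø, Re, E17].
- The index argument in Lemma 3 is familiar from the computation of $\operatorname{Ext}(\mathcal O_n)$ [PS].
- The stabilization in Proposition 7 is Fitting's trick [Wa], which Boyle [Bo2] applied to shift equivalence. Viewing the matrices as two-term complexes over a poset follows [BM, Be].

### Results used

Besides textbook C\*-algebra theory, we use the following.

**(F1)** If $E\sim E'$, then $C^*(E)$ and $C^*(E')$ are stably isomorphic ([BP]; [Sø, §3]).

**(F2)** Condition (K) holds if and only if $C^*(E)$ has real rank zero [HS, Theorem 2.5]. In that case a homomorphism on $C^*(E)$ that kills no $p_v$ is injective [FLR].

**(F3)** Put $B_E=A_E-I$, where $A_E(u,v)$ is the number of edges from $u$ to $v$. Suppose that $E$ satisfies (K), every regular vertex has a loop, and

> $(*)$ every singular vertex emits either no edges or infinitely many edges to each vertex.

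Then the ideals of $C^*(E)$ correspond to the hereditary sets of vertices, that is, the sets which no edge leaves. The subquotient given by hereditary sets $H\subseteq H'$ is Morita equivalent to the algebra of the subgraph on $H'\setminus H$ [BHRS, §3]. Its $K_0$ and $K_1$ are the cokernel and kernel of the corresponding submatrix of $B_E$, with singular rows deleted, acting on row vectors. The basis vector $v$ represents $[p_v]$, and the index maps are given by the snake lemma [CET, Theorem 4.1].

**(F4)** A simple Cuntz–Krieger algebra with $K_0=0$ is isomorphic to $\mathcal O_2$ [Rø]. So is every nonzero corner of $\mathcal O_2$ [Cu1]. We need Rørdam's theorem for one graph with three vertices; the earlier proofs also rely on it.

**(F5)** (Voiculescu [Vo].) Let $\mathcal H,\mathcal H'$ be separable Hilbert spaces and let $A\subseteq \mathbb B(\mathcal H)$ be a separable unital C\*-subalgebra. Let $\rho$ be a unital representation of $A$ on $\mathcal H'$ that vanishes on $A\cap\mathbb K(\mathcal H)$. Then there is a unitary $U\colon\mathcal H\to\mathcal H\oplus\mathcal H'$ such that $UaU^*-a\oplus\rho(a)$ is compact for all $a\in A$.

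By (F1) and (F2), $\sim$ preserves Condition (K). So does $\approx$, because (C) changes only the component of $v$, which is not a single cycle before or after the move.

## 2. Row and column additions

We use the convention $\infty\pm n=\infty$.

**Lemma 1.** *The following operations preserve the $\sim$-class of a graph $E$. In (b) and (c), assume that there is an edge $f\colon u\to w$ with $u\ne w$.*

*(a) Collapsing a regular vertex without loops.*

*(b) Adding column $u$ of $B_E$ to column $w$, if $u$ emits at least two edges.*

*(c) Adding row $w$ of $B_E$ to row $u$, if $w$ is regular.*

*Proof.* (a) For a source this is (S). Otherwise, out-split the vertex into vertices emitting one edge each. In-split these according to the sources of their incoming edges, and apply (R) to every piece.

(b) Out-split $u$ so that one new vertex emits only $f$, and collapse that vertex. The net effect is to delete $f$ and to add an edge $[ef]$ for each edge $e$ entering $u$. This is the stated column addition.

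(c) In-split $w$ so that one new vertex receives only $f$ and the other receives the remaining edges. If no edges remain, add the second vertex as a regular source, by the inverse of (S). Now collapse the first vertex. The net effect is to delete $f$ and to add an edge $[fe]$ for each edge $e$ leaving $w$. This is the stated row addition. ∎

To *attach a hub* at $v$ is to add one loop at $v$, a new vertex $z$ with two loops, and edges $v\rightleftarrows z$.

**Lemma 2.** *Attaching a hub at a regular vertex $v$ with at least two return paths preserves the $\approx$-class.*

*Proof.* Out-split $z$, putting one loop and the edge to $v$ in one set, and the other loop in the other set. The result is $E_{v,-}$ with an extra loop at $v$ and an extra edge $v\to u_2$. The same graph arises from $E_{v,-}$ by adding row $u_1$ to row $v$. ∎

## 3. Invariance of the Cuntz splice

Let $\Lambda$ be the Cuntz splice of the graph with one vertex $v$ and two loops. In the order $v,u_1,u_2$,
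$$B_\Lambda=\begin{pmatrix}1&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad\det B_\Lambda=-1.$$
Let $D$ be the universal C\*-algebra with the generators and relations of $C^*(\Lambda)$, except for the summation relation at $v$. Put $g=p_v-\sum_{s(e)=v}s_es_e^*\in D$.

**Lemma 3.** *The corner $p_vDp_v$ is generated by two isometries $t_1,t_2$ with $t_1t_1^*+t_2t_2^*=p_v-g$.*

*Proof.* *The extension.* We have $s_e^*g=0$ for every edge $e$. Hence the elements $s_\mu gs_\nu^*$, for paths $\mu,\nu$ ending at $v$, are matrix units whose closed span is the ideal $J$ generated by $g$. The quotient $D/J=C^*(\Lambda)$ is a simple Cuntz–Krieger algebra with zero K-theory.

Represent $D$ on the $\ell^2$-space of paths ending at $v$, with $s_e\delta_\mu=\delta_{e\mu}$ if $e\mu$ is a path and $s_e\delta_\mu=0$ otherwise. This maps $J$ isomorphically onto the compact operators, and maps $g$ to the projection onto $\mathbb C\delta_v$. The representation is faithful. Indeed, since $D/J$ is simple, a nonzero kernel would be an ideal complementary to $J$, and $J$ would be unital.

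Thus $A=p_vDp_v$ acts on $\mathcal H=p_v\ell^2$ with unit $1=p_v$, and it contains $\mathbb K(\mathcal H)$. By (F4), $A/\mathbb K(\mathcal H)\cong\mathcal O_2$.

*Lifting the generators.* Lift the two Cuntz generators of $\mathcal O_2$ to a row $Y=(y_1\ \ y_2)$ over $A$ with $gY=0$. Since $Y^*Y-1_2$ is compact, the partial isometry in the polar decomposition of $Y$ is a compact perturbation of $Y$. So we may assume that $Y$ is a partial isometry. The projections
$$q=1_2-Y^*Y,\qquad q'=1-g-YY^*$$
then have finite rank.

In $K_0(D)$, the relation at $u_2$ gives $[p_{u_1}]=0$. Hence $[p_v]-[g]=2[p_v]$, and so $[q]=[q']$. The map $K_0(J)\to K_0(D)$ is injective because $K_1(D/J)=0$. Therefore $q$ and $q'$ have equal rank. After adding to $Y$ a partial isometry from $q$ to $q'$, the $y_i$ are isometries with $y_1y_1^*+y_2y_2^*=1-g$. They generate $A$ modulo compact operators.

*Generating the compacts.* Let $\mathcal H_0$ be the closed span of the vectors $y_{i_1}\cdots y_{i_n}\delta_v$, for $n\ge0$. Since $y_i^*\delta_v=0$, these vectors are orthonormal and $\mathcal H_0$ reduces the $y_i$. The restrictions $\ell_i=y_i|_{\mathcal H_0}$ are the creation operators on Fock space. So $C^*(\ell_1,\ell_2)$ contains $\mathbb K(\mathcal H_0)$, with quotient $\mathcal O_2$. On $\mathcal H_0^\perp$ the $y_i$ satisfy the Cuntz relations, and thus define a representation of this quotient.

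By (F5) there is a unitary $U\colon\mathcal H_0\to\mathcal H$ with $U\ell_iU^*-y_i$ compact. Composing $U$ with a unitary that differs from $1$ by finite rank, we may assume $U\delta_v=\delta_v$. The isometries $t_i=U\ell_iU^*$ lie in $A$ and satisfy $t_1t_1^*+t_2t_2^*=1-g$. The algebra they generate contains $\mathbb K(\mathcal H)$ and the $y_i$, so it is $A$. ∎

**Proposition 4.** *Let $E$ satisfy (K), and let $v$ be a regular vertex with at least two return paths. Then $C^*(E)$ and $C^*(E_{v,-})$ are stably isomorphic.*

*Proof.* We first reduce to the case where $v$ has two loops. Fix two distinct return paths at $v$. If one of them is not a loop, its last edge is some $f\colon u\to v$ with $u\ne v$. Apply Lemma 1(b) to $f$, or collapse $u$ if it emits only $f$. In the resulting graph $E'\sim E$, the vertex $v$ is still regular. The splice adds no edge at $u$, so the same operation gives $E'_{v,-}\sim E_{v,-}$.

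A return path can use $f$ only as its last edge. Replacing an ending $ef$ by $[ef]$ therefore turns our two paths into distinct return paths in $E'$ of smaller total length. By induction and (F1), we may assume that $v$ has two loops $a_1,a_2$.

These loops and the splice form a copy of $\Lambda$ in $E_{v,-}$, which gives a homomorphism $\pi\colon D\to C^*(E_{v,-})$. Put $P=\sum_{w\in E^0}p_w$, a full projection in $C^*(E_{v,-})$. The range projections of $\pi(t_1)$ and $\pi(t_2)$ have the same sum as those of the three edges of $\Lambda$ leaving $v$. Hence
$$p_w\mapsto p_w,\qquad s_{a_i}\mapsto\pi(t_i),\qquad s_e\mapsto s_e\quad(e\ne a_1,a_2)$$
defines a homomorphism $C^*(E)\to PC^*(E_{v,-})P$. It is injective by (F2).

The corner is the closed span of the elements $s_\mu s_\nu^*$ with $\mu,\nu$ starting in $E^0$. Paths enter and leave $\{u_1,u_2\}$ only through $v$. So each such element is a product of elements of $\pi(p_vDp_v)$ and of generators $p_w,s_e,s_e^*$ with $w\in E^0$ and $e$ outside $\Lambda$. By Lemma 3 the homomorphism is onto. Finally, a full corner of a separable C\*-algebra is stably isomorphic to it. ∎

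## 4. From integer matrices to graphs

Fix a finite poset $X$. Every index set below is a finite set $V$ with a *level* map to $X$. We write $V_x$ or $V_Y$ for the part at level $x$ or with levels in $Y$. We write $u\succeq v$ if the level of $u$ is at least that of $v$. Matrices have integer entries and act on row vectors, and $e_{uv}$ denotes a matrix unit.

A matrix $T$ is *triangular* if $T(u,v)=0$ unless $u\succeq v$. It is *positive* if, in addition, $T(u,v)>0$ whenever $u\succeq v$. Its diagonal block at level $x$ is denoted $T_x$. A triangular matrix whose diagonal blocks are invertible over $\mathbb Z$ has a triangular inverse, and we call it *invertible*.

A *transvection* is a matrix $I+e_{uv}$ with $u\ne v$ and $u\succeq v$. A product of transvections and their inverses is *elementary*. By Gaussian elimination, a square triangular matrix is elementary if all its diagonal blocks have determinant $1$.

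A *presentation* is a triangular $W\times V$ matrix $M$, where $W\subseteq V$, such that every level $x$ is of one of two kinds:

- *large*: $W_x\neq\emptyset$;
- *small*: $W_x=\emptyset$ and $|V_x|=1$.

A **positive** presentation $M$ defines a graph $E(M)$ with vertex set $V$. Its regular vertices are those of $W$, and $M$ gives the corresponding rows of $B_{E(M)}$. A vertex $u\notin W$ emits infinitely many edges to every $v\preceq u$ and no other edges, except that it has no loops if its level is small.

The graph $E(M)$ satisfies the hypotheses of (F3). Its hereditary sets are the sets $V_Y$ with $Y$ a down-set.

**Lemma 5.** *Every graph satisfying (K) is $\sim$-equivalent to $E(M)$ for a positive presentation $M$ over some finite poset.*

*Proof.* At each infinite emitter, use (O) to split off the edges that have only finitely many parallel edges, if there are any. Now $(*)$ holds, and all later steps preserve it. Next, collapse loopless regular vertices one at a time, until every regular vertex has a loop.

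Suppose there are edges $t\to u\to w$ with $t\ne u\ne w$. Then $u$ emits at least two edges, so we may add column $u$ to column $w$. This adds an edge $t\to w$, and it changes neither reachability nor the set of regular vertices. It decreases no entry of $B$: a negative entry in column $u$ must be $B(u,u)=-1$, and then $u$ is singular and $B(u,w)=\infty$.

After finitely many such additions the graph is *transitive*: every path of positive length is parallel to an edge. By (K), a regular vertex $t$ with only one loop now lies on a path $t\to u\to t$ with $u\ne t$. One more addition gives it a second loop.

Finally, at each singular vertex $u$ with a loop, use (O) to split off two edges to each vertex to which $u$ emits. This creates a regular vertex with two loops in the component of $u$, and it preserves transitivity.

Let $X$ be the set of strongly connected components, with $x\ge y$ if $x$ reaches $y$. A component without regular vertices is now a single vertex without loops. So the graph is $E(M)$, where $M$ consists of the regular rows of $B$. ∎

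### Bordering

Now let $M$ be **any** presentation, with entries of arbitrary sign. Let $Z$ consist of one new vertex $z_x$ at each large level $x$. A *border* for $M$ is a pair of nonnegative triangular matrices $C$ and $R$, of shapes $W\times Z$ and $Z\times V$, such that

- $M+CR$ is positive, and
- $C_x\ne0$ and $R_x\ne0$ at every large level $x$.

Borders exist: take $C$ and $R$ positive, with sufficiently large entries.

Let $G(M;C,R)$ be the graph $E(M+CR)$ together with the vertices $z\in Z$, two loops at each $z$, $C(w,z)$ edges $w\to z$, and $R(z,v)$ edges $z\to v$. Singular vertices emit no edges to $Z$. The regular rows of its matrix $B$ are
$$\begin{pmatrix}M+CR&C\\R&I\end{pmatrix}=\begin{pmatrix}I&C\\0&I\end{pmatrix}\begin{pmatrix}M&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\R&I\end{pmatrix}. \tag{2}$$

For $\varepsilon=\pm1$ and a large level $x$, let $M\oplus_x\varepsilon$ be the direct sum of $M$ and $(\varepsilon)$, the new index being added to both $W_x$ and $V_x$.

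**Proposition 6.** *Let $M$ be a presentation.*

*(a) The $\sim$-class of $G(M;C,R)$ does not depend on the border. Write $\Gamma(M)$ for any of these graphs.*

*(b) $\Gamma(SMT)\sim\Gamma(M)$ if $S$ and $T$ are elementary.*

*(c) $E(M)\approx\Gamma(M)$ if $M$ is positive.*

*(d) $\Gamma(M\oplus_x\varepsilon)\approx\Gamma(M)$ for every large level $x$ and $\varepsilon=\pm1$.*

*(e) $\Gamma(SMT)\approx\Gamma(M)$ if $S$ and $T$ are invertible triangular matrices and $T_x=(1)$ at every small level.*

*Proof.* By Lemma 1, each of the following changes of $(M;C,R)$ preserves the $\sim$-class of the graph. Each also preserves the conditions defining a border.

| Operation on (2) | Condition | Result |
|---|---|---|
| add row $w'$ to row $w$ | $S=I+e_{ww'}$ is a transvection on $W$ | $(SM;\,SC,\,R)$ |
| add column $v$ to column $v'$ | $T=I+e_{vv'}$ is a transvection on $V$ | $(MT;\,C,\,RT)$ |
| add row $z$ to row $w$ | $C(w,z)>0$ | $(M;\,C+e_{wz},\,R)$ |
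| add column $z$ to column $v$ | $R(z,v)>0$ | $(M;\,C,\,R+e_{zv})$ |

In each case the edge required by Lemma 1 is present, and every vertex other than a sink emits at least two edges. The singular rows do not change. This needs checking only in the second case. There, if $u$ is singular and $B(u,v)\ne0$, then $u\succeq v\succeq v'$, so $B(u,v')$ is already $\infty$. (If $u=v'$, its level contains two vertices and hence is large.)

(a) Let $(C,R)$ and $(C',R')$ be two borders. Let $S$ and $T$ be the products, in any order, of all transvections on $W$ and on $V$ respectively. Then $S$ and $T$ are positive. Since $C_x,R_x\neq0$ at large levels, $SC$ and $RT$ are positive too. Using the first two operations and then the last two, we get
$$G(M;C,R)\sim G(SMT;\,SC,\,RT)\sim G\big(SMT;\,S(C+C'),\,(R+R')T\big).$$
The last graph is symmetric in the two borders.

(b) For transvections, this follows from (a) and the first two operations. As it holds for every $M$, it also holds for their inverses.

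(c) By Lemma 2 we may attach a hub $z_x$ at one vertex $v_x\in W_x$ for each large level $x$. The result is $G(M;C,R)$ with $C=\sum_x e_{v_xz_x}$ and $R=\sum_xe_{z_xv_x}$.

(d) Pick $v\in W_x$ and a border with $b:=(M+CR)(v,v)\ge2$. If $\varepsilon=1$, attach a hub $y$ at $v$. If $\varepsilon=-1$, subdivide a loop at $v$ by a new vertex $y$, which is the inverse of a collapse. Count $y$ as an element of $W_x$. The regular rows still have the form (2), with $C$ and $R$ extended by zeros and $M$ replaced by
$$M_1=(M\oplus_x\varepsilon)+\varepsilon e_{vv}+e_{vy}+e_{yv}=(I+\varepsilon e_{vy})\,(M\oplus_x\varepsilon)\,(I+\varepsilon e_{yv}).$$

Using Lemma 1, add row $v$ to row $y$ and then column $v$ to column $y$. Now $y$ has the same numbers of edges as $v$ to and from every other vertex, including the singular ones. The block of $B$ on $\{v,y\}$ is
$$\begin{pmatrix}b+\varepsilon&b+\varepsilon+1\\b+\varepsilon+1&b+2\varepsilon+2\end{pmatrix},$$
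whose entries are positive. So this graph is $\Gamma\big((I+e_{yv})M_1(I+e_{vy})\big)$. By (b), it is $\sim$-equivalent to $\Gamma(M\oplus_x\varepsilon)$.

(e) Both $S$ and $T$ are products of elementary matrices and sign changes at large levels. By (b), it suffices to treat a matrix $M^\dagger$ obtained from $M$ by negating one row or one column at a large level $x$. The matrices $M\oplus_x1$ and $M^\dagger\oplus_x(-1)$ differ by negating two rows, or two columns, at level $x$. This is multiplication by an elementary matrix. By (b) and (d),
$$\Gamma(M)\approx\Gamma(M\oplus_x1)\sim\Gamma(M^\dagger\oplus_x(-1))\approx\Gamma(M^\dagger).\qquad∎$$

## 5. From K-theory to integer matrices

Let $M$ be a presentation. For $Y$ equal to $\{{\le}x\}$, $\{{<}x\}$ or $\{x\}$, let $M_Y$ be its $W_Y\times V_Y$ submatrix. Put
$$K_0(Y)=\mathbb Z^{V_Y}/\mathbb Z^{W_Y}M_Y,\qquad K_1(x)=\{\xi\in\mathbb Z^{W_x}:\xi M_x=0\},\qquad\partial\xi=[\xi M]\in K_0({<}x).$$
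Together with the maps induced by coordinate inclusions and projections, these form a diagram $K(M)$ of shape (1). For positive $M$, (F3) identifies it with the diagram (1) of $C^*(E(M))$. The sign convention for $\partial$ does not affect isomorphisms.

A *stabilization* of $M$ is a matrix $M\oplus I$ whose new indices all lie at large levels. Dropping the new coordinates identifies $K(M\oplus I)$ with $K(M)$.

**Proposition 7.** *Let $M$ and $M'$ be presentations over $X$ with the same small levels. Let $\varphi\colon K(M)\to K(M')$ be an isomorphism of diagrams. Suppose that at each small level $x$, the map on $K_0(x)$ takes the class of the unique vertex to the class of the unique vertex.*

*Then, after stabilizing $M$ and $M'$, there are invertible triangular matrices $S,T$ with $SM'=MT$ and $T_x=(1)$ at every small level.*

*Proof.* Say that a triangular $V\times V'$ matrix $T$ *lifts* $\varphi$ if $[vT]=\varphi[v]$ in $K_0'({\le}x)$ for all $x$ and all $v\in V_x$. Lifts exist, since the rows can be chosen independently.

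A lift induces $\varphi$ on every $K_0$-group in (1). Indeed, each such group is generated by vertex classes, and the class of $v\in V_y$ comes from $K_0({\le}y)$ through the maps (1). In particular, every lift has $T_x=(1)$ at small levels.

*Step 1: after stabilizing, some lift is invertible.* Let $T$ lift $\varphi$ and let $T'$ lift $\varphi^{-1}$. Let $L\subseteq V$ and $L'\subseteq V'$ be the sets of vertices at large levels. Pass to $M\oplus I_{L'}$ and $M'\oplus I_L$, and define a triangular map
$$\widetilde T\colon\mathbb Z^V\oplus\mathbb Z^{L'}\to\mathbb Z^{V'}\oplus\mathbb Z^{L},\qquad(a,b)\mapsto(cT-b,\ c|_L),\quad\text{where }c=a+bT'.$$
It lifts $\varphi$, because for $(a,b)$ supported at levels $\le x$ we have
$$[cT-b]=\varphi\big([a]+\varphi^{-1}[b]\big)-[b]=\varphi[a].$$
At a small level, its diagonal block is $(1)$. At a large level $x$, its diagonal block is the composite of the bijections
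$$(a,b)\mapsto(a+bT'_x,\ b)\qquad\text{and}\qquad(c,b)\mapsto(cT_x-b,\ c).$$
So $\widetilde T$ is invertible. Rename the stabilized matrices $M,M'$, and rename this lift $T$.

*Step 2: construction of $S$.* For each $x$, the kernel $K_1(x)$ is a direct summand of $\mathbb Z^{W_x}$. Extend a basis of it to a basis of $\mathbb Z^{W_x}$. For each basis vector $\xi$ we choose $\xi S\in\mathbb Z^{W'_{\le x}}$ with $(\xi S)M'=\xi MT$, as follows.

- If $\xi\notin K_1(x)$, take any solution. One exists because $[\xi MT]=\varphi[\xi M]=0$ in $K_0'({\le}x)$.
- If $\xi\in K_1(x)$, then in $K_0'({<}x)$ we have $[\xi MT]=\varphi\partial\xi=\partial'\varphi\xi=[(\varphi\xi)M']$. So we can take $\xi S=\varphi\xi+\eta$ with $\eta\in\mathbb Z^{W'_{<x}}$.

Then $S$ is triangular and $SM'=MT$. For every $x$, the following diagram commutes and has exact rows:
$$\begin{array}{ccccccccccc}
0&\to&K_1(x)&\to&\mathbb Z^{W_x}&\xrightarrow{M_x}&\mathbb Z^{V_x}&\to&K_0(x)&\to&0\\
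&&\downarrow{\scriptstyle\varphi}&&\downarrow{\scriptstyle S_x}&&\downarrow{\scriptstyle T_x}&&\downarrow{\scriptstyle\varphi}\\
0&\to&K'_1(x)&\to&\mathbb Z^{W'_x}&\xrightarrow{M'_x}&\mathbb Z^{V'_x}&\to&K'_0(x)&\to&0.
\end{array}$$
By the five lemma each $S_x$ is bijective, so $S$ is invertible. ∎

## 6. Proof of the theorem

**1 ⇒ 2.** Every graph in a chain of moves from $E_1$ to $E_2$ satisfies (K). Apply (F1) or Proposition 4 to each move.

**2 ⇒ 3.** The invariant is preserved by isomorphism and by tensoring with $\mathbb K$.

**3 ⇒ 1.** By Lemma 5 and (F1), we may assume $E_1=E(M)$ and $E_2=E(M')$ for positive presentations $M,M'$. By (F3), their posets of levels are the primitive ideal spaces. The given isomorphism therefore identifies the two posets and yields an isomorphism $\varphi\colon K(M)\to K(M')$ that is an order isomorphism on each $K_0(x)$.

At a small level the subquotient is Morita equivalent to $\mathbb C$. So $K_0(x)$ is $\mathbb Z$ with its usual order, and the vertex class is the positive generator. At a large level, any $w\in W_x$ gives a relation $\sum_{v\in V_x}M(w,v)[p_v]=0$ with all coefficients positive. So every element of $K_0(x)$ is positive. Consequently $M$ and $M'$ have the same small levels, and $\varphi$ matches the vertex classes there.

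Proposition 7 gives stabilizations $N,N'$ of $M,M'$ with $N'=S^{-1}NT$, where $S,T$ are invertible triangular matrices and $T_x=(1)$ at small levels. In particular, $N$ and $N'$ have the same numbers of rows and of columns at each level. We may thus identify their pairs of index sets $W\subseteq V$. Parts (c), (d) and (e) of Proposition 6 now give
$$E(M)\approx\Gamma(M)\approx\Gamma(N)\approx\Gamma(N')\approx\Gamma(M')\approx E(M').\qquad∎$$

## References

[Be] R. Bentmann, *Cuntz splice invariance for purely infinite graph algebras*, Math. Scand. 122 (2018), 91–106.

[BH] M. Boyle, D. Huang, *Poset block equivalence of integral matrices*, Trans. Amer. Math. Soc. 355 (2003), 3861–3886.

[BHRS] T. Bates, J. H. Hong, I. Raeburn, W. Szymański, *The ideal structure of the C\*-algebras of infinite graphs*, Illinois J. Math. 46 (2002), 1159–1176.

[BM] R. Bentmann, R. Meyer, *A more general method to classify up to equivariant KK-equivalence*, arXiv:1405.6512.

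[Bo1] M. Boyle, *Flow equivalence of shifts of finite type via positive factorizations*, Pacific J. Math. 204 (2002), 273–317.

[Bo2] M. Boyle, *Shift equivalence implies flow equivalence for shifts of finite type*, arXiv:2411.14629.

[BP] T. Bates, D. Pask, *Flow equivalence of graph algebras*, Ergodic Theory Dynam. Systems 24 (2004), 367–382.

[CET] T. M. Carlsen, S. Eilers, M. Tomforde, *Index maps in the K-theory of graph algebras*, J. K-Theory 9 (2012), 385–406.

[Cu1] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.

[Cu2] J. Cuntz, *The classification problem for the C\*-algebras $\mathcal O_A$*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, 1986.

[E15] S. Eilers, G. Restorff, E. Ruiz, A. P. W. Sørensen, *Geometric classification of unital graph C\*-algebras of real rank zero*, arXiv:1505.06773.

[E17] S. Eilers, G. Restorff, E. Ruiz, A. P. W. Sørensen, *Invariance of the Cuntz splice*, Math. Ann. 369 (2017); arXiv:1602.03709.

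[E21] S. Eilers, G. Restorff, E. Ruiz, A. P. W. Sørensen, *The complete classification of unital graph C\*-algebras: geometric and strong*, Duke Math. J. 170 (2021); arXiv:1611.07120.

[FLR] N. J. Fowler, M. Laca, I. Raeburn, *The C\*-algebras of infinite graphs*, Proc. Amer. Math. Soc. 128 (2000), 2319–2327.

[Fr] J. Franks, *Flow equivalence of subshifts of finite type*, Ergodic Theory Dynam. Systems 4 (1984), 53–66.

[HS] J. H. Hong, W. Szymański, *Purely infinite Cuntz–Krieger algebras of directed graphs*, Bull. London Math. Soc. 35 (2003), 689–696.

[PS] W. L. Paschke, N. Salinas, *Matrix algebras over $\mathcal O_n$*, Michigan Math. J. 26 (1979), 3–12.

[Re] G. Restorff, *Classification of Cuntz–Krieger algebras up to stable isomorphism*, J. Reine Angew. Math. 598 (2006), 185–210.

[Rø] M. Rørdam, *Classification of Cuntz–Krieger algebras*, K-Theory 9 (1995), 31–58.

[Sø] A. P. W. Sørensen, *Geometric classification of simple graph algebras*, Ergodic Theory Dynam. Systems 33 (2013), 1199–1220.

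[Vo] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976), 97–113.

[Wa] R. B. Warfield, Jr., *Stable equivalence of matrices and resolutions*, Comm. Algebra 6 (1978), 1811–1828.
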